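# When are completely distributive enriched categories continuous? A solution for every quantale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Zhang determined the continuous t-norms over which every completely distributive enriched category is continuous. We solve the problem for all unital quantales, without assuming commutativity, integrality or continuity. When the quantale is a continuous lattice, the criterion is that multiplication preserves the way-below relation. We also answer negatively their question whether forward Cauchy weights always form a saturated class, and we characterize saturation for integral and for meet-continuous quantales. Finally, over any continuous t-norm, we determine exactly which completely distributive categories are continuous.

## 1. Introduction

Let $Q$ be a quantale with unit $k$, and define $a\to b$ by $c\le a\to b\iff ac\le b$. For a $Q$-category $A$, write $\mathcal PA$ for its category of weights and $\mathcal CA$ for its category of forward Cauchy weights. Definitions are recalled in Section 2. Lai and Zhang [LZ20, Question 4.6] asked:

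> Is every completely distributive $Q$-category continuous?

### Previous results

The main theorem of [LZ20] (Theorem 6.4) answers this when $Q$ is $[0,1]$ with a continuous t-norm. The answer is yes if and only if the ordinal sum decomposition has no Łukasiewicz summand $[p,q]$ with $p>0$. Equivalent conditions are that $\to$ is continuous off the diagonal, that $\mathcal CA$ is reflective in $\mathcal PA$ for every complete $A$, and that the copresheaf monad $\mathcal P^\dagger$ distributes over $\mathcal C$.

To my knowledge this is the best previous classification. The later treatments [YZ] and [Z, §16] also work over continuous t-norms. General theories of continuity relative to a class of weights are developed in [HW, LHS].

For commutative $Q$ and a *saturated* class of weights $\mathcal T$, [LZ20, Theorem 5.2] says that every completely distributive $Q$-category is $\mathcal T$-continuous if and only if $\mathcal P^\dagger$ distributes over $\mathcal T$. The class $\mathcal C$ is known to be saturated for value quantales [FSW], and more generally for commutative integral quantales that are continuous lattices [LZ07]. Whether it is always saturated is left open in [LZ20, §4].

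### New results

For $a,b\in Q$, write $a\lhd b$ if
$$b\to\bigvee D\ \le\ \bigvee_{d\in D}(a\to d)\qquad\text{for every directed }D\subseteq Q .$$
Call $b$ *approximable* if $b=\bigvee\{a: a\lhd b\}$.

**Theorem A.** *For every unital quantale $Q$, the following are equivalent.*

1. *Every completely distributive $Q$-category is continuous.*
2. *The $Q$-category $Q^2$ is continuous.*
3. *The lattice $Q$ is meet-continuous and every element of $Q$ is approximable.*
4. *For every complete $Q$-category $A$, the inclusion $\mathcal CA\to\mathcal PA$ has a left adjoint.*

*If $Q$ is integral, meet-continuity can be omitted from (3). If $Q$ is integral or meet-continuous, $Q^2$ can be replaced by $Q$ in (2).*

In general $Q^2$ cannot be replaced by $Q$ (Example 7.5).

**Theorem B.** *The class $\mathcal C$ is saturated whenever*
$$k=\bigvee\{u:\ u\ll v\ll k\text{ for some }v\in Q\}.\tag{U}$$
*If $Q$ is integral or meet-continuous, then* (U) *is also necessary. In particular, $\mathcal C$ is not saturated over any nontrivial atomless complete Boolean algebra.*

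Call the way-below relation $\ll$ *multiplicative* if $a'\ll a$ and $b'\ll b$ imply $a'b'\ll ab$. We do not require $k\ll k$. This condition is familiar from stably continuous frames [G] and Cuntz semirings [APT].

**Theorem C.** *Let $Q$ be a unital quantale.*

1. *If $Q$ is a continuous lattice, then every completely distributive $Q$-category is continuous if and only if $\ll$ is multiplicative.*
2. *With no hypothesis on $Q$, the following are equivalent:*
   - *(a) $\mathcal C$ is saturated and every completely distributive $Q$-category is continuous;*
   - *(b) $Q$ is a continuous lattice and $\ll$ is multiplicative.*

   *For commutative $Q$, these hold exactly when $\mathcal C$ is saturated and $\mathcal P^\dagger$ distributes over it.*

The last theorem strengthens the Lai–Zhang theorem in its original setting, by deciding continuity for each individual category.

**Theorem D.** *Let $Q$ be $[0,1]$ with a continuous t-norm, and put*
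$$\theta=\inf\{p>0:\ [p,q]\text{ is a Łukasiewicz summand for some }q\},\qquad\inf\emptyset=1 .$$
*A completely distributive $Q$-category $A$ is continuous if and only if tensoring with $\theta$ fixes the top element of $A$.*

The Lai–Zhang condition is $\theta=1$. At the other extreme, the t-norm with Łukasiewicz summands $[2^{-n-1},2^{-n}]$, $n\ge0$, has $\theta=0$. Over it, *no* completely distributive category with more than one object is continuous. We deduce Theorem D from a classification valid over all divisible quantales (Theorem 6.1).

## 2. Preliminaries

A *quantale* is a complete lattice with a monoid structure whose multiplication preserves all joins in each variable. It is *integral* if $k$ is its top element. Bottom and top elements are written $\bot$ and $\top$. Directed sets are nonempty, and an *ideal* is a directed lower set.

In a complete lattice, $a\ll b$ means that every directed set $D$ with $b\le\bigvee D$ contains an element above $a$. The elements way below $b$ form an ideal. The lattice is a *continuous lattice* if this ideal always has join $b$. It is *meet-continuous* if $a\wedge\bigvee D=\bigvee_{d\in D}(a\wedge d)$ for all $a$ and all directed $D$; it suffices to check this when $a\le\bigvee D$. Continuous lattices are meet-continuous, and in them $\ll$ interpolates [G].

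A *$Q$-category* is a set $A$ with elements $A(x,y)\in Q$ such that
$$k\le A(x,x),\qquad A(x,y)A(y,z)\le A(x,z).$$
For the opposite composition convention, reverse the multiplication of $Q$. We write $x\le y$ if $k\le A(x,y)$, and call $A$ *separated* if this preorder is antisymmetric. A *$Q$-functor* is a map $f$ with $A(x,y)\le B(fx,fy)$. An adjunction $f\dashv g$ means $B(fx,y)=A(x,gy)$. Maps satisfying this identity are automatically $Q$-functors.

A *weight* is a map $\phi:A\to Q$ with $A(x,y)\phi(y)\le\phi(x)$. The weights form a $Q$-category with
$$\mathcal PA(\phi,\psi)=\bigwedge_x\big(\phi(x)\to\psi(x)\big).$$
The Yoneda embedding $\mathsf yx=A(-,x)$ satisfies $\mathcal PA(\mathsf yx,\phi)=\phi(x)$.

We call $A$ *complete* if it is separated and $\mathsf y$ has a left adjoint $\sup:\mathcal PA\to A$. Complete $Q$-categories are the same as right $Q$-modules, and left adjoints between them are the same as module maps [S06]. The correspondence is given by
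$$q\le A(x,y)\iff xq\le y,\qquad \sup\phi=\bigvee_z z\,\phi(z).$$
In particular, $A(-,y)$ turns joins into meets and $A(x,-)$ preserves meets. The modules $\mathcal PA$ and $Q^I$ have pointwise joins and action. In the module $Q$ we have $Q(a,b)=a\to b$.

A complete $A$ is *completely distributive* if $\sup$ has a left adjoint $t$. Every $\mathcal PA$, and in particular every $Q^I$, is completely distributive [S07]. If $A$ is completely distributive, the maps $f_z(x)=t(x)(z)$ are module maps $A\to Q$. Since $\sup$ is surjective, $\sup\circ\, t$ is the identity. This gives the dual basis formula familiar from projective modules:
$$x=\bigvee_{z\in A}z\,f_z(x)\qquad(x\in A).\tag{2.1}$$

A net $(x_\lambda)$ in a $Q$-category $A$ is *forward Cauchy* if
$$k\le\bigvee_\lambda\bigwedge_{\nu\ge\mu\ge\lambda}A(x_\mu,x_\nu).$$
It *generates* the weight $\bigvee_\lambda\bigwedge_{\mu\ge\lambda}A(-,x_\mu)$. The weights so generated form the full subcategory $\mathcal CA$ of $\mathcal PA$. A separated $A$ is a *continuous $Q$-category* if $\mathsf y:A\to\mathcal CA$ has a left adjoint which itself has a left adjoint. This is the definition used in [LZ20], and it makes sense whether or not $\mathcal C$ is saturated.

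## 3. Proof of Theorem A

Let $A$ be complete. For directed $D\subseteq A$, put $\Lambda D=\bigvee_{d\in D}A(-,d)$. As in [LZ20, Proposition 4.8],
$$\mathcal CA=\{\Lambda D: D\subseteq A\text{ directed}\},\qquad \sup\Lambda D=\bigvee D .$$
This needs no hypothesis on $Q$. Indeed, $D$ is a forward Cauchy net generating $\Lambda D$. Conversely, a forward Cauchy net $(x_\lambda)$ generates $\Lambda D$, where $D$ consists of the elements $\bigwedge_{\mu\ge\lambda}x_\mu$.

For $w,x\in A$, write $w\lhd x$ if
$$A\Big(x,\bigvee D\Big)\le\bigvee_{d\in D}A(w,d)\qquad\text{for every directed }D\subseteq A .$$
This says that the way-below distributor of [HW] has value at least $k$ at $(w,x)$. For $A=Q$ it is the relation of the introduction. We again call $x$ *approximable* if $x=\bigvee\{w:w\lhd x\}$.

Taking $D=\{x\}$ shows that $w\lhd x$ implies $w\le x$. Also $\bot\lhd x$, and $w'\le w\lhd x\le x'$ implies $w'\lhd x'$.

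**Lemma 3.1.** *A complete $Q$-category $A$ is continuous if and only if every $x\in A$ is the join of a directed set of elements $w\lhd x$. If $Q$ is meet-continuous, this holds if and only if every element of $A$ is approximable.*

*Proof.* By the Yoneda lemma, $\mathcal PA(\Lambda T,\Lambda D)=\bigwedge_{w\in T}\bigvee_{d\in D}A(w,d)$. So $\sup:\mathcal CA\to A$ has a left adjoint exactly when each $x$ admits a directed set $T$ with
$$\bigwedge_{w\in T}\bigvee_{d\in D}A(w,d)=A\Big(x,\bigvee D\Big)\qquad\text{for all directed }D.\tag{3.1}$$

If (3.1) holds, then $w\lhd x$ for all $w\in T$. Taking $D=\{z\}$ gives $A(\bigvee T,z)=A(x,z)$ for all $z$, so $\bigvee T=x$.

Conversely, suppose that $\bigvee T=x$ and that $w\lhd x$ for all $w\in T$. Then "$\ge$" in (3.1) is immediate. The left side is at most $\bigwedge_{w\in T}A(w,\bigvee D)=A(x,\bigvee D)$, so (3.1) holds.

Finally, if $Q$ is meet-continuous and $D$ is directed, then
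$$\bigvee_dA(w\vee w',d)=\bigvee_d\big(A(w,d)\wedge A(w',d)\big)=\bigvee_dA(w,d)\wedge\bigvee_dA(w',d).$$
Hence $\{w:w\lhd x\}$ is directed. ∎

**Lemma 3.2.** *Let $A$ be complete, let $f:A\to Q$ be a module map, and let $z\in A$.*

- *(a) Suppose $zf(y)\le y$ for all $y\in A$. If $a\lhd f(x)$ in $Q$, then $za\lhd x$ in $A$.*
- *(b) Suppose $f(z)\le k$. If $w\lhd zb$ in $A$, then $f(w)\lhd b$ in $Q$.*

*Proof.* Both $f$ and $q\mapsto zq$ are join-preserving $Q$-functors. For (a), let $D\subseteq A$ be directed. Then
$$A\Big(x,\bigvee D\Big)\le f(x)\to\bigvee_df(d)\le\bigvee_d\big(a\to f(d)\big)\le\bigvee_dA\big(za,zf(d)\big)\le\bigvee_dA(za,d).$$
For (b), let $D\subseteq Q$ be directed. Then
$$b\to\bigvee D\le A\Big(zb,\bigvee_d zd\Big)\le\bigvee_dA(w,zd)\le\bigvee_d\big(f(w)\to f(z)d\big)\le\bigvee_d\big(f(w)\to d\big).\qquad∎$$

**Lemma 3.3.** *Let $Q$ be meet-continuous and let $A$ be completely distributive. If all the elements $f_z(x)$ in (2.1) are approximable in $Q$, then $A$ is continuous.*

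*Proof.* By (2.1), $x=\bigvee\{za: z\in A,\ a\lhd f_z(x)\}$. Also by (2.1), $zf_z(y)\le y$ for all $y$. Lemma 3.2(a) therefore gives $za\lhd x$ for each term of this join. Apply Lemma 3.1. ∎

**Proof of Theorem A.** (3)⇒(1) is Lemma 3.3. (1)⇒(2) holds because $Q^2$ is completely distributive.

(2)⇒(3). Apply Lemma 3.2(b) with $z=(k,\bot)$ and $f$ the first projection. Since $zb$ is approximable in $Q^2$, the element $b=f(zb)$ is approximable in $Q$.

We next show that for directed $E\subseteq Q$,
$$k\le\bigvee E\quad\Longrightarrow\quad k=\bigvee_{e\in E}(k\wedge e).\tag{3.2}$$
Choose a directed $T\subseteq Q^2$ with join $(k,k)$ such that $w\lhd(k,k)$ for every $w=(w_1,w_2)\in T$. Testing this relation on the directed set $\{(e,k):e\in E\}$ gives
$$k\le\bigvee_{e\in E}\big((w_1\to e)\wedge(w_2\to k)\big).$$
Since $w_1,w_2\le k$, we have $w_1w_2\le w_1\wedge w_2$. Multiplying the displayed inequality on the left by $w_1w_2$ therefore gives $w_1w_2\le\bigvee_e(e\wedge k)$. As $T$ is directed, $\bigvee_{w\in T}w_1w_2=kk=k$. This proves (3.2).

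Now let $b\le\bigvee D$ with $D\subseteq Q$ directed, and let $a\lhd b$. Then $k\le\bigvee_d(a\to d)$, so (3.2) gives
$$a=\bigvee_d a\big(k\wedge(a\to d)\big)\le\bigvee_d(a\wedge d)\le\bigvee_d(b\wedge d).$$
Taking the join over $a\lhd b$ yields $b=\bigvee_d(b\wedge d)$. Thus $Q$ is meet-continuous.

(1)⇒(4). Let $A$ be complete and $\phi\in\mathcal PA$. By (1), $\mathcal PA$ is continuous. Choose a directed $T\subseteq\mathcal PA$ satisfying (3.1) for $\phi$, and put $L\phi=\Lambda\{\sup\psi:\psi\in T\}\in\mathcal CA$. For directed $D\subseteq A$, the weight $\Lambda D$ is the directed join of the $\mathsf yd$ in $\mathcal PA$. Hence
$$\mathcal PA(\phi,\Lambda D)=\bigwedge_{\psi\in T}\bigvee_d\mathcal PA(\psi,\mathsf yd)=\bigwedge_{\psi\in T}\bigvee_dA(\sup\psi,d)=\mathcal CA(L\phi,\Lambda D).$$
So $L$ is left adjoint to the inclusion.

(4)⇒(1). If $A$ is completely distributive, the composite of $t:A\to\mathcal PA$ with the reflection $\mathcal PA\to\mathcal CA$ is left adjoint to $\sup:\mathcal CA\to A$.

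It remains to prove the two supplementary statements. If $Q$ is integral, (3.2) is trivial, so the argument above derives meet-continuity from approximability alone. Next, (1) implies that the $Q$-category $Q$ is continuous. This in turn makes every element of $Q$ approximable, which gives (3) when $Q$ is integral or meet-continuous. ∎

## 4. Proof of Theorem B

### 4.1 Saturation in terms of nets

A *modulus* for a net $(x_\lambda)$ in $A$ is an increasing family $(\varepsilon_\lambda)$ in $Q$ such that $k\le\bigvee_\lambda\varepsilon_\lambda$ and $\varepsilon_\lambda\le A(x_\lambda,x_\mu)$ for $\lambda\le\mu$. A net with a modulus is forward Cauchy. Conversely, a forward Cauchy net has the modulus $\varepsilon_\lambda=\bigwedge_{\nu\ge\mu\ge\lambda}A(x_\mu,x_\nu)$.

For any modulus, the generated weight equals
$$\bigvee_\lambda A(-,x_\lambda)\,\varepsilon_\lambda.\tag{4.1}$$
Indeed, the family $\alpha_\lambda=\bigwedge_{\mu\ge\lambda}A(-,x_\mu)$ is increasing, so
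$$\bigvee_\lambda\alpha_\lambda\le\bigvee_\lambda\alpha_\lambda\varepsilon_\lambda\le\bigvee_\lambda A(-,x_\lambda)\varepsilon_\lambda\le\bigvee_\lambda\alpha_\lambda .$$

For a $Q$-functor $f$, the direct image $\mathcal Pf$ is the module map sending $\mathsf yx$ to $\mathsf yf(x)$. A modulus for $(x_\lambda)$ is also one for $(fx_\lambda)$. So (4.1) shows that $\mathcal C$ is always a subfunctor of $\mathcal P$. It contains the representable weights.

By definition [LZ20, §3], $\mathcal C$ is then *saturated* if, for every $A$ and every $\Phi\in\mathcal C\mathcal CA$, the weight $\bigvee_{\phi\in\mathcal CA}\phi\,\Phi(\phi)$ belongs to $\mathcal CA$. By the Yoneda lemma, its value at $x$ is $\Phi(\mathsf yx)$. If $(\phi_\lambda)$ generates $\Phi$, this value is $\bigvee_\lambda\bigwedge_{\mu\ge\lambda}\phi_\mu(x)$. Therefore:

> $\mathcal C$ is saturated if and only if, for every $A$ and every forward Cauchy net $(\phi_\lambda)$ in $\mathcal CA$, the weight $\bigvee_\lambda\bigwedge_{\mu\ge\lambda}\phi_\mu$ belongs to $\mathcal CA$.

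In the rest of this section, $K$ denotes the ideal $\{u:u\ll k\}$.

### 4.2 Sufficiency of (U)

Assume (U). The set appearing in (U) is an ideal contained in $K$, and its join is $k$, so it equals $K$. The set $\{ab:a,b\in K\}$ is also directed with join $k$. Consequently,
$$\text{for every }u\in K\text{ there are }a,b\in K\text{ with }u\ll ab.\tag{4.2}$$

Let $(\phi_\lambda)$ be a forward Cauchy net in $\mathcal CA$, and put $\phi=\bigvee_\lambda\bigwedge_{\mu\ge\lambda}\phi_\mu$. For each $\lambda$, choose a forward Cauchy net $(z^\lambda_j)_j$ generating $\phi_\lambda$. Define
$$B=\{(x,u)\in A\times K:\ u\ll\phi_\mu(x)\text{ for all sufficiently large }\mu\}.$$
Note that $(x,u)\in B$ implies $u\le\phi(x)$. We establish three facts.

**(i)** *For each $u\in K$ there is $\lambda_0$ such that, for each $\lambda\ge\lambda_0$, we have $(z^\lambda_j,u)\in B$ for all sufficiently large $j$.*

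Take $a,b$ as in (4.2). Since $b\ll k$, there is $\lambda_0$ with $b\le\mathcal PA(\phi_\lambda,\phi_\mu)$ whenever $\mu\ge\lambda\ge\lambda_0$. Fix $\lambda\ge\lambda_0$. Since $a\ll k$, for all large $j$ we have
$$a\le\bigwedge_{l\ge j}A(z^\lambda_j,z^\lambda_l)\le\phi_\lambda(z^\lambda_j).$$
For these $j$ we get $u\ll ab\le\phi_\mu(z^\lambda_j)$ for all $\mu\ge\lambda$.

**(ii)** *For each finite $F\subseteq B$ and each $u\in K$, there is $z$ such that $(z,u)\in B$ and $v\le A(x,z)$ for all $(x,v)\in F$.*

Take $\lambda_0$ from (i), and choose $\lambda\ge\lambda_0$ with $v\ll\phi_\lambda(x)$ for all $(x,v)\in F$. The element $\phi_\lambda(x)$ is the directed join $\bigvee_j\bigwedge_{l\ge j}A(x,z^\lambda_l)$, so $v\le A(x,z^\lambda_j)$ for all large $j$. Take $z=z^\lambda_j$ with $j$ large.

**(iii)** *For each $u\in K$, we have $\phi\le\bigvee\{A(-,z):(z,u)\in B\}$.*

This follows from (i), because $\phi\le\bigvee_{\lambda\ge\lambda_0}\phi_\lambda$ and $\phi_\lambda\le\bigvee_{j\ge j_0}A(-,z^\lambda_j)$ for every $j_0$.

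We now construct a net indexed by the finite subsets $F$ of $B$. Put
$$u_F=\bigvee\{v:(x,v)\in F\}\in K .$$
By recursion on $|F|$, apply (ii) to the finite set $F\cup\{(z_G,u_G):G\subsetneq F\}$ and the element $u_F$. This gives $z_F$ with $(z_F,u_F)\in B$.

The family $(u_F)$ is increasing, and $u_G\le A(z_G,z_F)$ for $G\subseteq F$. By (i), every $u\in K$ occurs as a second coordinate in $B$, so $\bigvee_Fu_F=k$. Hence $(z_F)$ is forward Cauchy with modulus $(u_F)$. Let $\psi$ be the weight it generates.

Since $u_F\le\phi(z_F)$, formula (4.1) gives $\psi\le\phi$. Conversely, if $(x,u)\in B$, then $u\le A(x,z_F)$ for every $F$ containing $(x,u)$. So $u\le\psi(x)$, and thus $A(-,x)u\le\psi$. By (iii), $\phi u\le\psi$ for every $u\in K$. Taking the join over $u$ gives $\phi\le\psi$. Therefore $\phi=\psi\in\mathcal CA$. ∎

### 4.3 Necessity of (U)

The trivial quantale satisfies (U), so assume $k\ne\bot$.

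**Lemma 4.1.** *Suppose $\mathcal C$ is saturated. Let $I$ be a directed poset. For $i\in I$, let $D_i\subseteq{\downarrow}k$ be directed, with join $s_i$. Suppose that $\bigvee_i\bigwedge_{j\ge i}s_j=k$. Then $k$ is the join of a directed set $W$ such that each $u\in W$ lies in ${\downarrow}D_j$ for a cofinal set of indices $j\in I$.*

*Proof.* Adjoin a new least index $o$, with $D_o=\{k\}$. On the set $A=\{(i,d):i\in I\cup\{o\},\ d\in D_i\}$, define
$$A\big((i,d),(j,e)\big)=\begin{cases}e&\text{if }i<j,\\ k&\text{if }i=j\text{ and }d\le e,\\ \bot&\text{otherwise.}\end{cases}$$

To check transitivity, take objects $(i,d),(j,e),(l,g)$ whose two consecutive homs are different from $\bot$. Then $i\le j\le l$. If $j<l$, the product of these homs is at most $g$. If $i<j=l$, the product is $e$, and $e\le g$. If $i=j=l$, the product is $k$, and $d\le g$. In each case the product is at most $A((i,d),(l,g))$. Thus $A$ is a $Q$-category.

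For $j\in I$, the increasing net $((j,e))_{e\in D_j}$ generates a weight $\phi_j\in\mathcal CA$, given by
$$\phi_j(i,d)=\begin{cases}s_j&\text{if }i<j,\\ k&\text{if }i=j,\\ \bot&\text{otherwise.}\end{cases}$$
For $j\le l$ we have $\phi_js_l\le\phi_l$, that is, $s_l\le\mathcal PA(\phi_j,\phi_l)$. By the hypothesis on the $s_j$, the net $(\phi_j)$ is forward Cauchy, and $\bigvee_j\bigwedge_{l\ge j}\phi_l$ is the constant weight $k$.

By saturation, this constant weight is generated by a net $z_n=(j_n,e_n)$. Evaluating it at an object $(i,d)$ and using $k\neq\bot$ shows that $j_n\ge i$ eventually. This holds for each $i\in I$.

Put $u_n=\bigwedge_{m\ge n}A((o,k),z_m)$. The set $W$ of these elements is directed, with join $k$. Given $n$ and $i\in I$, choose $m\ge n$ with $j_m\ge i$. Then $u_n\le e_m\in D_{j_m}$, as required. ∎

Suppose now that $\mathcal C$ is saturated and that $Q$ is integral or meet-continuous. In either case $k\wedge-$ preserves directed joins. We apply Lemma 4.1 twice.

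*First, $\bigvee K=k$.* Let $I$ be the set of ideals of $Q$ with join $k$, ordered by reverse inclusion. It is directed: for $J,J'\in I$, the ideal $J\cap J'$ contains all products $ab$ with $a\in J$ and $b\in J'$, so its join is $k$. Apply the lemma with $D_J=J$. By cofinality, each $u\in W$ belongs to every $J\in I$. If $D$ is directed and $k\le\bigvee D$, then ${\downarrow}\{k\wedge d:d\in D\}$ belongs to $I$, so $u\in{\downarrow}D$. Thus $W\subseteq K$, and $\bigvee K=k$.

*Second, every $u_0\in K$ is way below some $v\in K$.* Suppose not. For each $v\in K$, choose a directed set $E_v$ with $v\le\bigvee E_v$ and $u_0\notin{\downarrow}E_v$. Put $D_v=\{k\wedge e:e\in E_v\}$. Then $v\le\bigvee D_v\le k$, so the lemma applies with $I=K$. Since $u_0\ll k$, we have $u_0\le u$ for some $u\in W$. But $u\in{\downarrow}D_v\subseteq{\downarrow}E_v$ for some $v$, a contradiction.

These two statements give (U).

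Finally, let $Q$ be a nontrivial atomless complete Boolean algebra, with multiplication $\wedge$. Given $u\ne\bot$, choose an ultrafilter $\mathcal U$ containing $u$. Since $Q$ is atomless, $\bigwedge\mathcal U=\bot$. Hence $Q\setminus\mathcal U=\{\neg c:c\in\mathcal U\}$ is an ideal with join $\top$ that omits $u$. So $K=\{\bot\}$, condition (U) fails, and $\mathcal C$ is not saturated. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $A$ be complete. If $w\lhd x$, then*
$$wc'\ll xc\ \text{ in }A\qquad\text{whenever }c'\ll c\ \text{ in }Q.\tag{5.1}$$
*If $Q$ is a continuous lattice, then conversely (5.1) implies $w\lhd x$.*

*Proof.* Let $w\lhd x$ and $c'\ll c$, and suppose $xc\le\bigvee D$ with $D$ directed. Then $c\le A(x,\bigvee D)\le\bigvee_dA(w,d)$. So $c'\le A(w,d)$ for some $d\in D$, that is, $wc'\le d$.

For the converse, let $D$ be directed and put $c=A(x,\bigvee D)$. For each $c'\ll c$ we have $wc'\ll xc\le\bigvee D$, so $c'\le\bigvee_dA(w,d)$. Take the join over $c'$. ∎

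**Proof of Theorem C.** (1) A continuous lattice is meet-continuous. By Theorem A, it suffices to show that the $Q$-category $Q$ is continuous exactly when $\ll$ is multiplicative.

By Lemma 5.1, multiplicativity says precisely that $a\ll b$ implies $a\lhd b$. If this implication holds, the directed set $\{a:a\ll b\}$ verifies the condition of Lemma 3.1. Conversely, suppose $b$ is a directed join of elements $w\lhd b$. Then any $a\ll b$ lies below one of them, so $a\lhd b$.

(2) Assume (b). Interpolation gives (U), so $\mathcal C$ is saturated by Theorem B. Part (1) gives the rest of (a).

Assume (a). By Theorem A, $Q$ is meet-continuous and all its elements are approximable. By Theorem B, $k=\bigvee\{u:u\ll k\}$. Hence every $b\in Q$ satisfies
$$b=\bigvee\{au:\ a\lhd b,\ u\ll k\}.$$
Each term is way below $b$ by the first part of Lemma 5.1. So $Q$ is a continuous lattice, and part (1) shows that $\ll$ is multiplicative.

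The last assertion follows from [LZ20, Theorem 5.2], stated in the introduction, which holds for every commutative quantale. ∎

## 6. Proof of Theorem D

Call $Q$ *divisible* if $a\wedge b=a(a\to b)$ for all $a,b$. Frames and continuous t-norms are divisible. We need three consequences of divisibility.

- $Q$ is integral, as one sees by taking $a=k$.
- $Q$ is meet-continuous. Indeed, for $s=\bigvee_ib_i$ we have $a\wedge s=s(s\to a)\le\bigvee_ib_i(b_i\to a)=\bigvee_i(a\wedge b_i)$.
- If $b\le e$ and $ee=e$, then $eb=b$. This holds because $b=e(e\to b)$.

By analogy with the trace ideal of a projective module, define the *trace* of a completely distributive $Q$-category $A$ to be
$$e_A=\bigvee\{f(x):\ f:A\to Q\text{ a module map},\ x\in A\}.$$

**Theorem 6.1.** *Let $Q$ be divisible and let $A$ be completely distributive. Then $A$ is continuous if and only if every $b\le e_A$ is approximable in $Q$. If $Q$ is also commutative, then for each $r\in Q$,*
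$$e_A\le r\iff\top_A\,r=\top_A .$$

*Proof.* By (2.1), every module map $f:A\to Q$ satisfies $f(x)=\bigvee_zf(z)f_z(x)\le e_Ae_A$. Since $Q$ is integral, it follows that $e_A$ is idempotent.

If every $b\le e_A$ is approximable, then $A$ is continuous by Lemma 3.3. Conversely, suppose $A$ is continuous and $b\le e_A$. Then
$$b=e_Ab=\bigvee_{f,z}f(zb)=\bigvee_{f,z}\ \bigvee_{w\lhd zb}f(w).$$
Since $f(z)\le k$, Lemma 3.2(b) gives $f(w)\lhd b$ for each term. So $b$ is approximable.

If $\top_Ar=\top_A$, then $e_A=\bigvee_ff(\top_A)=\bigvee_ff(\top_A)r\le r$. Conversely, let $Q$ be commutative and $e_A\le r$. Then $f_z(\top_A)e_A=f_z(\top_A)$ for every $z$, so (2.1) gives $\top_A=\top_Ae_A\le\top_Ar$. ∎

**Proof of Theorem D.** We use the ordinal sum theorem [KMP]. It provides intervals $[p,q]$ with disjoint interiors, the *summands*, on each of which the t-norm is isomorphic to the product or the Łukasiewicz t-norm. Moreover, $bc=\min(b,c)$ unless $b$ and $c$ lie in the interior of the same summand. Call a Łukasiewicz summand $[p,q]$ *bad* if $p>0$.

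We claim that $b$ is approximable if and only if it lies in the interior of no bad summand. In $[0,1]$, $x\ll y$ means $x=0$ or $x<y$. So by Lemma 5.1,
$$a\lhd b\iff\text{for all }c'<c,\text{ either }ac'=0\text{ or }ac'<bc .$$

Suppose $p<b<q$ with $[p,q]$ bad. Choose $c\in(p,q)$ with $bc=p$, and put $c'=p$. Every $a\ge p$ satisfies $ac'=p=bc>0$. Hence $a\lhd b$ forces $a<p$, and $b$ is not approximable.

Suppose instead that $b$ lies in the interior of no bad summand. We show that every $a<b$ satisfies $a\lhd b$, which makes $b$ approximable. Otherwise there are $c'<c$ with $ac'=bc>0$. Then
$$bc\le\min(a,c')<\min(b,c),$$
so $b$ and $c$ lie in the interior of one summand $[p,q]$. Since $p\le bc\le\min(a,c')$, the elements $a$ and $c'$ also lie in $[p,q]$. In a product summand, $a<b$ and $c'<c$ imply $ac'<bc$. So the summand is Łukasiewicz, where the equality $ac'=bc$ forces $bc=p$. Thus $p>0$ and the summand is bad, a contradiction. This proves the claim.

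By the claim, every $b\le e_A$ is approximable if and only if $e_A\le p$ for every bad summand $[p,q]$, that is, $e_A\le\theta$. Theorem 6.1 now shows that $A$ is continuous if and only if $\top_A\,\theta=\top_A$. ∎

## 7. Examples

Call $Q$ *good* if every completely distributive $Q$-category is continuous.

**7.1. Left-continuous t-norms.** By Theorem C, a left-continuous t-norm is good if and only if
$$a'<a,\quad b'<b,\quad a'b'>0\quad\Longrightarrow\quad a'b'<ab.\tag{7.1}$$
For example, the nilpotent minimum is good.

The Lai–Zhang criterion that $\to$ be continuous off the diagonal does not extend to this setting. Write each element of $(0,1]$ uniquely as $\langle n,x\rangle=2^{-n-1}(1+x)$, with $n\ge0$ an integer and $0<x\le1$. Let $0$ be absorbing and put
$$\langle n,x\rangle\langle m,y\rangle=\langle n+m,\min(x,y)\rangle .$$
The join of a nonempty set of such pairs is found by taking the least first coordinate and then the supremum of the corresponding second coordinates. So this is a left-continuous t-norm.

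It satisfies (7.1). Indeed, when both factors increase strictly, either the sum of the first coordinates decreases or both second coordinates increase strictly. However, $\frac34\to r=r$ for $\frac14<r<\frac38$, whereas $\frac34\to\frac38=\frac12$.

**7.2. Probabilistic metric spaces.** Let $\&$ be a left-continuous t-norm. Let $\Delta$ be the quantale of maps $\phi:[0,\infty)\to[0,1]$ with $\phi(t)=\sup_{s<t}\phi(s)$. Its joins are pointwise, and its product is $(\phi\psi)(t)=\sup_{r+s\le t}\phi(r)\mathbin{\&}\psi(s)$. Then $\Delta$ is good if and only if $\&$ satisfies (7.1).

To see this, let $\kappa_{r,u}$ have value $u$ on $(r,\infty)$ and $0$ elsewhere. Then $\kappa_{r,u}\kappa_{s,v}=\kappa_{r+s,\,u\& v}$. If $u\ll\phi(r)$, then $\kappa_{r,u}\ll\phi$, and these elements have join $\phi$. So $\Delta$ is a continuous lattice, and every element way below $\phi$ lies below a finite join of such $\kappa_{r,u}$.

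Suppose (7.1) holds. Then $u\ll\phi(r)$ and $v\ll\psi(s)$ imply $u\mathbin{\&}v\ll(\phi\psi)(r+s)$. Hence $\ll$ is multiplicative in $\Delta$.

Conversely, suppose $\ll$ is multiplicative in $\Delta$, and let $u'\ll u$ and $v'\ll v$. From $\kappa_{1,u'}\ll\kappa_{0,u}$ and $\kappa_{1,v'}\ll\kappa_{0,v}$ we obtain
$$\kappa_{2,\,u'\& v'}\ll\kappa_{0,\,u\& v}=\bigvee_{w\ll u\& v}\kappa_{0,w}.$$
Therefore $u'\mathbin{\&}v'\ll u\mathbin{\&}v$, which is (7.1).

**7.3. Algebraic quantales.** If $Q$ is an algebraic lattice, Theorem C says that $Q$ is good exactly when the product of any two compact elements is compact. Thus finite quantales, powersets of monoids, quantales of binary relations on a set, and quantales of ideals of commutative unital rings are all good.

The quantale of two-sided ideals of the free algebra $F\langle x,y\rangle$ over a field is not good. The ideal $(x)$ is compact, but $(x)^2$ is the union of the strictly increasing chain of ideals $(xy^jx:0\le j\le n)$.

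**7.4. Regular frames.** Every regular frame is good. If $\neg a\vee b=\top$, then $b\to c\le\neg a\vee c$ for all $c$. Hence, for directed $D$,
$$b\to\bigvee D\le\bigvee_d(\neg a\vee d)\le\bigvee_d(a\to d),$$
so $a\lhd b$. Regularity says that $b$ is the join of such elements $a$, and Theorem A applies.

In particular, a nontrivial atomless complete Boolean algebra is good, although it is not a continuous lattice and $\mathcal C$ is not saturated over it. So the saturation hypothesis in Theorem C(2)(a) cannot be removed.

**7.5. The exponent 2 in Theorem A is optimal.** Let $Q$ be the group $\mathbb Z^2$ with the product order, with $\bot$ and $\top$ adjoined. Let $\bot$ be absorbing, and put $\top a=a\top=\top$ for $a\ne\bot$. This is a commutative quantale with unit $k=(0,0)$.

For $g\in\mathbb Z^2$, the map $g\to-$ is an order automorphism, so $g\lhd g$ and hence $g\lhd\top$. Also $\bot\lhd\bot$, and $\top$ is the directed join of $\mathbb Z^2$. By Lemma 3.1, the $Q$-category $Q$ is continuous.

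However, $D=\{(n,-1):n\ge0\}$ has join $\top$, while $\bigvee_{d\in D}(k\wedge d)=(0,-1)\neq k$. So $Q$ is not meet-continuous, and by Theorem A the $Q$-category $Q^2$ is not continuous.

## References

[APT] R. Antoine, F. Perera, H. Thiel, *Tensor products and regularity properties of Cuntz semigroups*, Mem. Amer. Math. Soc. 251 (2018).

[FSW] R. C. Flagg, P. Sünderhauf, K. R. Wagner, *A logical approach to quantitative domain theory*, Topology Atlas preprint, 1996.

[G] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, *Continuous Lattices and Domains*, Cambridge University Press, 2003.

[HW] D. Hofmann, P. Waszkiewicz, *Approximation in quantale-enriched categories*, Topology Appl. 158 (2011); arXiv:1004.2228.

[KMP] E. P. Klement, R. Mesiar, E. Pap, *Triangular Norms*, Kluwer, 2000.

[LHS] M. Liu, S. Han, I. Stubbe, *Ideals and continuity for quantaloid-enriched categories*, arXiv:2304.14128.

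[LZ07] H. Lai, D. Zhang, *Complete and directed complete Ω-categories*, Theoret. Comput. Sci. 388 (2007).

[LZ20] H. Lai, D. Zhang, *Completely distributive enriched categories are not always continuous*, Theory Appl. Categ. 35 (2020); arXiv:1908.01106.

[S06] I. Stubbe, *Categorical structures enriched in a quantaloid: tensored and cotensored categories*, Theory Appl. Categ. 16 (2006).

[S07] I. Stubbe, *Towards "dynamic domains": totally continuous cocomplete Q-categories*, Theoret. Comput. Sci. 373 (2007).

[YZ] J. Yu, D. Zhang, *Continuous [0,1]-lattices and injective [0,1]-approach spaces*, arXiv:2102.02939.

[Z] D. Zhang, *Introductory notes on real-enriched categories*, arXiv:2403.09716.
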